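\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\subjclass[2020]{Primary 81Q05; Secondary 35P30, 58E05}
\keywords{Hartree-Fock equations, critical values, completely continuous maps}
\title[Critical values of the Hartree-Fock functional]{A short proof of the finiteness of the Hartree-Fock critical values away from the first energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ashida's theorem that the Hartree-Fock functional has finitely many critical values below any constant smaller than the first energy threshold. The Hartree-Fock equation is a Schr\"odinger system with a nonnegative matrix potential, and its solutions with negative orbital energies are therefore fixed points of one explicit, completely continuous, real-analytic map. This yields both the compactness of the solutions and a reduction to finitely many variables. We need no decay estimate, no spectral decomposition and no second derivative of the functional.
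\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper concerns the critical values of the Hartree-Fock functional of $N\geq1$ electrons in the field of nuclei with charges $Z_1,\dots,Z_n>0$ at the points $\bar x_1,\dots,\bar x_n\in\mathbb R^3$. Put
$$h:=-\Delta+V,\qquad V(x):=-\sum_{j=1}^n\frac{Z_j}{|x-\bar x_j|},\qquad Z:=\sum_{j=1}^nZ_j.$$
We collect the orbitals in a column vector $\Phi={}^t(\varphi_1,\dots,\varphi_N)$ and write $\mathcal H^s:=H^s(\mathbb R^3;\mathbb C^N)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the inner product of $L^2$, the latter also the pairing of $H^1$ with $H^{-1}$. A star denotes the conjugate transpose. The Hartree-Fock functional is
\begin{equation}\label{energy}
\mathcal E(\Phi)=\mathcal E_N(\Phi):=\langle\Phi,h\Phi\rangle+\frac12\iint\frac{|\Phi(x)|^2|\Phi(y)|^2-|\Phi(y)^*\Phi(x)|^2}{|x-y|}\,dx\,dy .
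\end{equation}
Here $|\Phi(x)|^2$ is the density and $\Phi(y)^*\Phi(x)$ is the density matrix. Critical values are taken on the set of $\Phi\in\mathcal H^1$ with $\langle\varphi_i,\varphi_j\rangle=\delta_{ij}$. The infimum of $\mathcal E_N$ on this set is denoted by $J(N)$, with $\mathcal E_0=J(0)=0$, and $J(N-1)$ is called the first energy threshold.

Define the Hermitian $N\times N$ matrices
\begin{equation}\label{defM}
Q^\Phi(x):=\int\frac{\Phi(y)\Phi(y)^*}{|x-y|}\,dy,\qquad M^\Phi(x):=\big(\operatorname{tr}Q^\Phi(x)\big)I-Q^\Phi(x).
\end{equation}
For $\Phi,\Xi\in\mathcal H^1$ the expression
$$\langle\Xi,M^\Phi\Xi\rangle=\iint\frac{|\Xi(x)|^2|\Phi(y)|^2-|\Phi(y)^*\Xi(x)|^2}{|x-y|}\,dx\,dy$$
is symmetric in $\Phi$ and $\Xi$. Hence
\begin{equation}\label{deriv}
\mathcal E(\Phi)=\langle\Phi,(h+\tfrac12M^\Phi)\Phi\rangle,\qquad
\mathcal E'(\Phi)\Xi=2\operatorname{Re}\langle\Xi,(h+M^\Phi)\Phi\rangle .
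\end{equation}
By the Lagrange multiplier rule, a critical point satisfies $(h+M^\Phi)\Phi=\Lambda\Phi$ for a constant Hermitian matrix $\Lambda$. Replacing $\Phi$ by $U\Phi$, with $U$ a constant unitary matrix, preserves the energy and the constraints and turns $\Lambda$ into $U\Lambda U^*$. Thus the critical values are the energies of the solutions of the Hartree-Fock equation
\begin{equation}\label{HF}
(h+M^\Phi)\Phi=\mathbf e\Phi\quad\text{in }\mathcal H^{-1},\qquad\langle\varphi_i,\varphi_j\rangle=\delta_{ij}.
\end{equation}
The vector $\mathbf e=(\epsilon_1,\dots,\epsilon_N)\in\mathbb R^N$ of orbital energies acts here as a diagonal matrix. In $M^\Phi\Phi$, the trace gives the usual direct term and $Q^\Phi\Phi$ gives the exchange term.

Ashida \cite{As1} proved that only finitely many critical values lie below $J(N-1)-\epsilon$, for any $\epsilon>0$. His proof has two parts. Compactness of the solutions is derived from $H^2$ bounds and uniform Agmon estimates. Then the second derivative of the Lagrangian is computed and split into an isomorphism and a compact operator, so that a theorem of Fu\v c\'ik, Ne\v cas, Sou\v cek and Sou\v cek \cite[Theorem 4.1]{FNSS} applies. The same scheme underlies his later work on the sets of solutions \cite{As2} and on the self-consistent field method \cite{As3}.

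We replace both parts by one observation. Since $M^\Phi\geq0$, for negative orbital energies the differential equation in \eqref{HF} can be written as
$$\Phi=-(-\Delta+M^\Phi-\mathbf e)^{-1}V\Phi,$$
and the right-hand side takes weakly convergent sequences to norm convergent ones. Compactness of the solutions follows at once. The derivative of such a map is automatically compact, so the solutions lie locally on a finite-dimensional analytic manifold. It remains to use the classical fact that a real-analytic function of finitely many variables has finitely many critical values on a compact set \cite{SS}. This fact, on which \cite{FNSS} and hence \cite{As1} also rest, is the only result we use beyond textbook analysis.

Several ingredients are taken from earlier work. The Lagrangian $f$ of Section \ref{sec4} and the final use of Koopmans' identity follow \cite{As1}. The positivity of $M^\Phi$ also occurs there, for an operator called $\mathcal R-\mathcal Q$, as a step in the analysis of the second derivative. Obtaining compactness from repulsion and negative multipliers goes back to Lions \cite{Li}. The Palais-Smale condition below $J(N-1)$ is due to Lewin \cite{Le}, and Jeon and Jin \cite{JJ} treat interactions of either sign; we do not use these results. Other compact fixed point maps have served to construct solutions of the Hartree and Hartree-Fock equations \cite{Wo,GH}. Lemma \ref{reduction} below is a form of the Lyapunov-Schmidt reduction, as in \cite{FNSS}, and its first step is a standard argument of Krasnosel'skii \cite{Kr}.

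For $N<Z+1$, Lieb and Simon \cite{LS} proved that a minimizer exists, and Lewin \cite{Le} found critical values accumulating at $J(N-1)$ from below. So $\epsilon$ cannot be replaced by $0$. We assume no relation between $N$ and $Z$.

Section \ref{sec2} states the theorems. Section \ref{sec3} treats the fixed point map and the reduction, and Section \ref{sec4} completes the proofs.

\section{Main results}\label{sec2}
For $\epsilon>0$ let $\Sigma(\epsilon)\subset\mathcal H^1\times\mathbb R^N$ be the set of solutions $(\Phi,\mathbf e)$ of \eqref{HF} with $\epsilon_i\leq-\epsilon$ for all $i$. The following two statements contain Theorems 2.1 and 2.3 of \cite{As1}, respectively.

\begin{thm}\label{orbital}
For every $\epsilon>0$, the set $\Sigma(\epsilon)$ is compact, and the energy $\mathcal E(\Phi)$ takes finitely many values on it.
\end{thm}

\begin{thm}\label{main}
For every $\epsilon>0$, the functional $\mathcal E_N$ has only finitely many critical values in $(-\infty,J(N-1)-\epsilon)$.
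\end{thm}

\begin{rem}
The application to the self-consistent field method in \cite[Corollary 2.4]{As1} is deduced there from the statement of Theorem \ref{main}. That deduction is unchanged and we do not repeat it.
\end{rem}

\section{Some preliminaries}\label{sec3}
Let $D$ be an open subset of a real Hilbert space $X$. We call $T:D\to X$ \emph{completely continuous} if $T(z^m)\to T(z)$ in norm whenever $z^m,z\in D$ and $z^m\rightharpoonup z$ weakly.

\subsection{The Hartree-Fock equation as a fixed point problem}
Hardy's inequality $\||\cdot-a|^{-1}w\|\leq2\|\nabla w\|$, valid for all $a\in\mathbb R^3$ and $w\in H^1(\mathbb R^3)$, gives
\begin{equation}\label{hardy}
\|V\Phi\|\leq2Z\|\nabla\Phi\|,\qquad \sup_{a\in\mathbb R^3}\Big|\int\frac{v(y)^*w(y)}{|a-y|}\,dy\Big|\leq2\|v\|\,\|\nabla w\|.
\end{equation}
In particular, $\Phi\mapsto M^\Phi$ is a bounded real-quadratic map from $\mathcal H^1$ to the bounded matrix-valued functions. Moreover,
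\begin{equation}\label{pos}
M^\Phi(x)\geq0\qquad\text{for every }x,
\end{equation}
because no eigenvalue of the nonnegative matrix $Q^\Phi(x)$ exceeds its trace.

Regard $X:=\mathcal H^1\times\mathbb R^N$ as a real Hilbert space and put $D:=\mathcal H^1\times(-\infty,0)^N$. For $z=(\Phi,\mathbf e)\in D$ define
$$A(z):=-\Delta+M^\Phi-\mathbf e:\ \mathcal H^1\to\mathcal H^{-1}.$$
By \eqref{pos}, for $u={}^t(u_1,\dots,u_N)\in\mathcal H^1$ we have
\begin{equation}\label{coercive}
\langle u,A(z)u\rangle\geq\|\nabla u\|^2+\sum_{i=1}^N|\epsilon_i|\,\|u_i\|^2 .
\end{equation}
By the Lax-Milgram lemma, $A(z)$ is an isomorphism whose inverse has norm at most $\max\{1,|\epsilon_1|^{-1},\dots,|\epsilon_N|^{-1}\}$. We can therefore define $T:D\to X$ by
\begin{equation}\label{defT}
T(z):=\big(-A(z)^{-1}V\Phi,\ \mathbf e\big).
\end{equation}
For $z\in D$, the differential equation in \eqref{HF} is equivalent to $T(z)=z$.

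\begin{lem}\label{cc}
The map $T$ is completely continuous.
\end{lem}

\begin{proof}
Let $z^m=(\Phi^m,\mathbf e^m)\rightharpoonup z=(\Phi,\mathbf e)$, with $z^m,z\in D$. Then $\mathbf e^m\to\mathbf e$, and $\Phi^m$ is bounded in $\mathcal H^1$. Fix $a\in\mathbb R^3$. Splitting the integral at $|y-a|=r$ and using Hardy's inequality, we get for $v,w\in H^1(\mathbb R^3)$
$$\Big|\int\frac{v(y)^*w(y)}{|y-a|}\,dy\Big|\leq2\|\nabla v\|\,\|w\|_{L^2(|y-a|<r)}+r^{-1}\|v\|\,\|w\|.$$
Take $w=\varphi_i^m-\varphi_i$ and the supremum over $\|v\|_{H^1}\leq1$. Letting $m\to\infty$ with Rellich's theorem, and then $r\to\infty$, we obtain
\begin{equation}\label{coulomb}
|\cdot-a|^{-1}\varphi^m_i\to|\cdot-a|^{-1}\varphi_i\quad\text{in norm in }H^{-1}(\mathbb R^3).
\end{equation}
With $a=\bar x_1,\dots,\bar x_n$ this shows that $V\Phi^m\to V\Phi$ in $\mathcal H^{-1}$. Pairing \eqref{coulomb} with the weakly convergent sequence $\varphi_j^m$ shows that $Q_{ij}^{\Phi^m}(a)\to Q_{ij}^\Phi(a)$. Thus $M^{\Phi^m}\to M^\Phi$ pointwise, with a uniform bound by \eqref{hardy}.

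Let $u^m$ and $u$ be the first components of $T(z^m)$ and $T(z)$. Then
$$A(z^m)(u^m-u)=V(\Phi-\Phi^m)+(M^\Phi-M^{\Phi^m})u+(\mathbf e^m-\mathbf e)u .$$
The first term on the right tends to $0$ in $\mathcal H^{-1}$, and the other two tend to $0$ in $L^2$ by dominated convergence. Since $\mathbf e^m\to\mathbf e\in(-\infty,0)^N$, the operators $A(z^m)^{-1}$ are uniformly bounded. Hence $u^m\to u$ in $\mathcal H^1$.
\end{proof}

\subsection{Real-analytic maps and their critical values}
A map $F$ from an open subset of a real Banach space to another such space is \emph{real-analytic} if near each point $z_0$ it has an expansion $F(z_0+w)=\sum_{k\geq0}F_k(w,\dots,w)$, where $F_k$ is bounded and $k$-linear and $\sum_k\|F_k\|r^k<\infty$ for some $r>0$. Continuous polynomials and compositions of real-analytic maps are real-analytic. So is the inversion of linear isomorphisms, by the Neumann series. We use two classical theorems.

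\begin{itemize}
\item[(I)] \emph{Inverse function theorem} (see \cite[Chapter 4]{BT}). If $G$ is real-analytic and $G'(z_0)$ is an isomorphism, then $G$ maps an open neighborhood of $z_0$ bijectively onto an open set, and the inverse is real-analytic.
\item[(II)] \emph{Analytic Morse-Sard theorem} \cite{SS}. A real-analytic function $g$ on an open subset of $\mathbb R^d$ takes finitely many values on any compact set of its critical points.
\end{itemize}
Statement (II) is also immediate from \L ojasiewicz's inequality \cite{Lo}: near each point $a$ one has $|g(x)-g(a)|^\theta\leq C|\nabla g(x)|$ for some $\theta\in(0,1)$ and $C>0$, so all critical points near $a$ have the value $g(a)$.

\begin{lem}\label{reduction}
Let $D$ be an open subset of a real Hilbert space $X$. Let $T:D\to X$ and $f:D\to\mathbb R$ be real-analytic, with $T$ completely continuous. If $\Sigma\subset D$ is compact, and $T(z)=z$ and $f'(z)=0$ for all $z\in\Sigma$, then $f(\Sigma)$ is finite.
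\end{lem}

\begin{proof}
It suffices to find, for each $z_0\in\Sigma$, a ball $B$ centered at $z_0$ such that $f(\Sigma\cap B)$ is finite.

Closed balls are weakly sequentially compact, so $T$ maps those contained in $D$ to compact sets. On the closed unit ball, $T'(z_0)$ is the uniform limit as $t\to0$ of the maps $w\mapsto t^{-1}(T(z_0+tw)-T(z_0))$, which have compact range. Hence $T'(z_0)$ is a compact operator, and there is an orthogonal projection $P$ of finite rank such that $(1-P)T'(z_0)$ has norm less than $1$.

The map $G(z):=z-(1-P)T(z)$ thus has an invertible derivative at $z_0$. By (I), its restriction to an open neighborhood $U$ of $z_0$ has a real-analytic inverse $\psi:W\to U$, with $W$ open. Let $g$ be the restriction of $f\circ\psi$ to $W\cap PX$. This is a real-analytic function of finitely many variables. For $z\in\Sigma\cap U$ we have $G(z)=Pz$. Therefore $Pz\in W\cap PX$ and $\psi(Pz)=z$, and by the chain rule
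$$g(Pz)=f(z),\qquad g'(Pz)=0 .$$
If $B\subset U$ is a closed ball centered at $z_0$, then $P(\Sigma\cap B)$ is a compact set of critical points of $g$. By (II), $f(\Sigma\cap B)=g(P(\Sigma\cap B))$ is finite.
\end{proof}

\section{Proofs of the theorems}\label{sec4}
\begin{proof}[Proof of Theorem \ref{orbital}]
Let $X$, $D$ and $T$ be as in \eqref{defT}. The set $\Sigma(\epsilon)$ lies in $D$ and consists of fixed points of $T$.

\smallskip
\noindent\textit{Step 1. Compactness.} For $z=(\Phi,\mathbf e)\in\Sigma(\epsilon)$ we have $\|\Phi\|=\sqrt N$, and \eqref{coercive}, \eqref{HF} and \eqref{hardy} give
$$\|\nabla\Phi\|^2+\sum_{i=1}^N|\epsilon_i|\leq\langle\Phi,A(z)\Phi\rangle=-\langle\Phi,V\Phi\rangle\leq2Z\sqrt N\,\|\nabla\Phi\| .$$
So $\Sigma(\epsilon)$ is bounded in $X$, and every sequence in it has a subsequence $z^m\rightharpoonup z$. The inequalities $\epsilon_i\leq-\epsilon$ persist in the limit, so $z\in D$. By Lemma \ref{cc}, $z^m=T(z^m)\to T(z)$ in norm. Hence $T(z)=z$ and $z^m\to z$ in norm. The orthonormality constraints then pass to the limit, and $z\in\Sigma(\epsilon)$.

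\smallskip
\noindent\textit{Step 2. Finiteness.} By \eqref{hardy}, the map $z\mapsto A(z)$ is a continuous polynomial with values in the bounded operators from $\mathcal H^1$ to $\mathcal H^{-1}$. Hence $T$ is real-analytic. The Lagrangian
$$f(\Phi,\mathbf e):=\mathcal E(\Phi)-\sum_{i=1}^N\epsilon_i(\|\varphi_i\|^2-1)$$
is a continuous polynomial on $X$, and by \eqref{deriv}
$$f'(\Phi,\mathbf e)(\Xi,\boldsymbol\delta)=2\operatorname{Re}\langle\Xi,(h+M^\Phi-\mathbf e)\Phi\rangle-\sum_{i=1}^N\delta_i(\|\varphi_i\|^2-1).$$
On $\Sigma(\epsilon)$ we therefore have $f'=0$ and $f=\mathcal E$. Lemma \ref{reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\Phi,\mathbf e)$ solve \eqref{HF}, and put
$$c_{jk}:=\frac12\iint\frac{|\varphi_j(x)\varphi_k(y)-\varphi_k(x)\varphi_j(y)|^2}{|x-y|}\,dx\,dy=c_{kj}.$$
Expanding \eqref{energy}, and pairing the $i$th component of \eqref{HF} with $\varphi_i$, we find
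$$\mathcal E_N(\Phi)=\sum_{j=1}^N\langle\varphi_j,h\varphi_j\rangle+\sum_{j<k}c_{jk},\qquad\epsilon_i=\langle\varphi_i,h\varphi_i\rangle+\sum_{k\neq i}c_{ik}.$$
Let $\Phi^{(i)}$ be the orthonormal family obtained from $\Phi$ by deleting $\varphi_i$. Subtraction gives Koopmans' identity
$$\mathcal E_N(\Phi)-\epsilon_i=\mathcal E_{N-1}(\Phi^{(i)})\geq J(N-1).$$
If $\mathcal E_N(\Phi)<J(N-1)-\epsilon$, then $\epsilon_i<-\epsilon$ for every $i$, so $(\Phi,\mathbf e)\in\Sigma(\epsilon)$. By Theorem \ref{orbital}, there are only finitely many such values $\mathcal E_N(\Phi)$.
\end{proof}

\end{document}
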